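\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\roman*)}}

\newcommand{\HH}{\mathcal H}
\newcommand{\NN}{\mathbb N}
\newcommand{\RR}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cS}{\mathcal S}
\newcommand{\cL}{\mathcal L}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\be}{\mathbf e}
\newcommand{\bh}{\mathbf h}
\newcommand{\bH}{\mathbf H}
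\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\newcommand{\bx}{\mathbf x}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\dimH}{\dim_{\mathrm H}}
\newcommand{\dimB}{\dim_{\mathrm B}}
\newcommand{\htop}{h_{\mathrm{top}}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title[Sharp Gauge Thresholds for Bedford--McMullen Subshifts]
{Sharp Gauge Thresholds for Higher-Dimensional Bedford--McMullen Subshifts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 28A80; Secondary 28A78, 37B10, 37D35}
\keywords{Bedford--McMullen subshift, weak specification, gauge function, weighted pressure}

\begin{abstract}
Let $K$ be the self-affine set coded by a subshift with weak specification and a diagonal expanding integer matrix with $s\ge2$ distinct entries. Suppose that $\gamma=\dimH K<\dimB K$. Qiu and Wang proved that $\HH^\gamma$ is not $\sigma$-finite on $K$. We locate the gauge at which the measure drops to zero. There is an integer $q\in\{1,\ldots,s-1\}$ such that
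\[
 r^\gamma\exp\{-\log(1/r)/(\log\log(1/r))^\lambda\}
\]
gives $K$ non-$\sigma$-finite measure for $\lambda>2q$ and zero measure for $\lambda<2q$. We express the threshold through the weighted pressure, up to a constant factor in general and with the exact constant when $s=2$. For Bedford--McMullen sponges we compute the constant, decide the endpoint, and show that every $q$ occurs. We also prove that no gauge function gives $K$ positive and $\sigma$-finite measure.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Consider integers $m_1\ge\cdots\ge m_d\ge2$ taking $s\ge2$ distinct values $n_1>\cdots>n_s$, and put
\[
 \Lambda=\diag(m_1,\ldots,m_d),\qquad \cA=\prod_{r=1}^d\{0,\ldots,m_r-1\}.
\]
Let $\sigma$ be the left shift on $\cA^\NN$, let $X\subset\cA^\NN$ be a subshift, and let $\cL(X)$ be its set of admissible words. We say that $X$ has \emph{weak specification} if, for some integer $p\ge0$, any $I,J\in\cL(X)$ admit a word $W$ with $|W|\le p$ and $IWJ\in\cL(X)$. The set we study is
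\[
 K=R(X),\qquad R(x)=\sum_{k\ge1}\Lambda^{-k}x_k,
\]
and we write $\gamma=\dimH K$. If $X=\cS^\NN$ is a full shift, $K$ is a \emph{Bedford--McMullen sponge}, or a \emph{carpet} when $d=2$ \cite{Bedford,McMullen}. A \emph{gauge} is a continuous nondecreasing function $g$ on $[0,\infty)$ that vanishes only at $0$, and $\HH^g$ is its Hausdorff measure. Formulas for gauges are meant for small $r$.

For a carpet with $\dimH K<\dimB K$, Peres \cite[Theorem~3]{Peres} studied the gauges
\begin{equation}\label{eq:peres}
 g_{C,\lambda}(r)=r^\gamma\exp\Bigl\{-C\frac{\log(1/r)}{(\log\log(1/r))^\lambda}\Bigr\}.
\end{equation}
He showed that the measure is not $\sigma$-finite when $\lambda=2$ and $C>0$ is small, and that it is zero when $\lambda<2$. He conjectured that $\HH^\gamma(K)=\infty$ also for primitive subshifts of finite type with a dimension gap. Qiu and Wang \cite{QW} proved this for all subshifts with weak specification, in every dimension. Their proof gives non-$\sigma$-finite measure for gauges $r^\gamma\exp\{-\varepsilon(\log(1/r))^\beta\}$ with $\beta<1$. These are much closer to $r^\gamma$ than \eqref{eq:peres}, and \cite{QW} does not address where the measure vanishes.

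Our aim is to find that point. Let $\tau_i$ be the map on digits, words and sequences that keeps the coordinates $r$ with $m_r\le n_i$; thus $\tau_1$ is the identity. Put $X_i=\tau_i(X)$ and
\[
 \theta_0=0,\qquad \theta_i=\frac{\log n_s}{\log n_i},\qquad
 \ba(\beta)=(\theta_i^\beta-\theta_{i-1}^\beta)_{i=1}^s,\qquad \ba=(a_i)_{i=1}^s=\ba(1).
\]
For an invariant probability measure $\mu$ on $X$, let $\bh(\mu)=(h(\tau_i\mu))_{i=1}^s$ be its vector of entropies. Under weak specification, a unique measure $\eta$ maximises $\ip{\ba}{\bh(\mu)}$. As in \cite{QW}, define
\[
 c(\beta)=\sup_\mu\ip{\ba(\beta)}{\bh(\mu)-\bh(\eta)}\ge0 .
\]
Finally, put $\Gamma_q=(2q-1)!/(q-1)!$.

\begin{theorem}\label{thm:main}
Suppose that $X$ has weak specification and $\dimH K<\dimB K$. There is an integer $q\in\{1,\ldots,s-1\}$ with the following properties.
\begin{enumerate}
\item $c(1-u)=u^{2q+o(1)}$ as $u\downarrow0$.
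\item For every $C>0$, the measure $\HH^{g_{C,\lambda}}$ is not $\sigma$-finite on $K$ if $\lambda>2q$, and it vanishes on $K$ if $\lambda<2q$.
\item There is $A_*\in(0,\infty)$ such that the gauge
\[
 g_A(r)=r^\gamma\exp\Bigl\{-Ak\,c\Bigl(1-\frac1{\log k}\Bigr)\Bigr\},\qquad k=\frac{\log(1/r)}{\log n_s},
\]
gives $K$ non-$\sigma$-finite measure for $0\le A<A_*$ and zero measure for $A>A_*$. One always has $(\theta_1/2)^2\le A_*/\Gamma_q^2\le(2/\theta_1)^2$. If $s=2$ or $X$ is a full shift, then $A_*=\Gamma_q^2$.
\end{enumerate}
\end{theorem}

In the plane, therefore, $q=1$ and $A_*=1$ for every such subshift. The case $A=0$ of (iii) is the non-$\sigma$-finiteness theorem of \cite{QW}, which we do not use in our proofs.

One may next ask whether some gauge, however irregular, measures $K$ exactly. An argument of Bedford and Mandelbrot and of Lalley and Gatzouras \cite{LG} shows that a carpet with a dimension gap never satisfies $0<\HH^g(K)<\infty$; see \cite[Proposition~2]{Peres}. Z.~Feng \cite{ZFeng} extended this to sponges, and to weak specification when $s=2$. He left open the case of subshifts with $s\ge3$. We settle that case and also exclude infinite $\sigma$-finite measure. To our knowledge, the latter is new even for carpets.

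\begin{theorem}\label{thm:all}
Suppose that $X$ has weak specification and $\dimH K<\dimB K$. For every gauge $g$, either $\HH^g(K)=0$ or $\HH^g$ is not $\sigma$-finite on $K$.
\end{theorem}

By \cite[Theorem~1.1]{ZFeng}, equality of the dimensions gives $0<\HH^\gamma(K)<\infty$. So, when $\gamma>0$, the dimensions agree exactly when some gauge gives positive $\sigma$-finite measure. The reducible sofic examples in \cite[Section~7]{QW} show that weak specification cannot be omitted from Theorem~\ref{thm:all}.

For a full shift $\cS^\NN$ the threshold is explicit. Here $\eta$ is the Bernoulli measure of a probability vector $\psi$ on $\cS$. For $e\in\cS$ put $\iota_i(e)=-\log(\tau_i\psi)(\tau_ie)$, put $\iota_{s+1}=0$, and define
\[
 \Phi_j=\sum_{i=1}^s\theta_i(\log\theta_i)^j(\iota_i-\iota_{i+1}).
\]
Let $\EE_i$ be conditional expectation given $\tau_i$ on $(\cS,\psi)$, let $\EE_{s+1}$ be expectation, and put $\Delta_i=\EE_i-\EE_{i+1}$.

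\begin{theorem}\label{thm:sponge}
Let $K$ be a sponge with $\dimH K<\dimB K$. Then $q$ is the least $j\ge1$ for which $\Phi_j$ is not constant on $\cS$. Put
\[
 C_*=\frac1{2\log n_s}\binom{2q-1}{q}^2\sum_{i=1}^s\frac{\|\Delta_i\Phi_q\|_{L^2(\psi)}^2}{\theta_i}.
\]
The gauge $g_{C,2q}$ gives $K$ non-$\sigma$-finite measure if $C\le C_*$, and zero measure if $C>C_*$. For each $s\ge2$, every $q\in\{1,\ldots,s-1\}$ occurs.
\end{theorem}

For a carpet with $N_j$ digits in its $j$-th nonempty row, this reads
\[
 q=1,\qquad C_*=\frac{(\theta_1\log\theta_1)^2}{2\log n_2}\Var(\log N_j),
\]
where $j$ has probability proportional to $N_j^{\theta_1}$. This completes Peres' theorem for the family \eqref{eq:peres}. His exponent $2$ is not the general one: Example~\ref{ex:four} is a sponge in $\RR^3$ with four digits and critical exponent $4$.

\begin{remark}
For $s\ge3$ and $X$ not a full shift, we only bound $A_*$. For subshifts other than full shifts, we do not decide the endpoint $A=A_*$, nor whether $c(1-u)/u^{2q}$ has a positive finite limit.
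\end{remark}

Several ideas come from earlier work. Letting the digit distribution drift slowly towards the optimal one is due to Peres. From \cite{QW} we take the weights $\ba(\beta)$, the insertion of a second measure with density $t^{\beta-1}$, the summation over joining lengths, and a downward induction along the factors. The padding of joining words appears in \cite{ZFeng}. The arguments of \cite{LG,ZFeng} suggested the role of the measure of maximal entropy in Theorem~\ref{thm:all}. The additional ingredients are a nearly quadratic behaviour of the pressure under weak specification alone, a duality that leads to a Hardy-type inequality of order $q$, and a sparse resampling argument.

\smallskip
\noindent\textbf{Structure of the manuscript.}
Section~\ref{sec:prelim} reduces Theorem~\ref{thm:main} to two propositions. Section~\ref{sec:cubes} converts questions about Hausdorff measure into entropy estimates. The two propositions are proved in Sections~\ref{sec:pressure} and~\ref{sec:threshold}, Theorem~\ref{thm:all} in Section~\ref{sec:all}, and Theorem~\ref{thm:sponge} in Section~\ref{sec:sponge}.

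\section{Preliminaries and reduction of the main theorem}\label{sec:prelim}

From now on $X$ has weak specification with bound $p$; so does each $X_i$. We write $\cL_n(X)$ for the admissible words of length $n$, and $\mu|n$ for the law of $x_1\cdots x_n$ under a measure $\mu$. Shannon entropy is $H$ and relative entropy is $D$. For a distribution $\zeta$ on $\cL_n(X)$, put $\bH(\zeta)=(H(\tau_i\zeta))_{i=1}^s$. The symbols $\lesssim$ and $\asymp$ hide constants that do not depend on lengths, scales or words.

A positive nondecreasing function $\omega$ is \emph{regularly varying of index $2$} if $\omega(\lambda t)/\omega(t)\to\lambda^2$ as $t\downarrow0$, for every $\lambda>0$. The convergence is then uniform for bounded $\lambda$, and $\omega(t)=t^{2+o(1)}$. Moreover, Potter's bound $\omega(\lambda t)\lesssim(\lambda+\lambda^3)\omega(t)$ holds when $t$ and $\lambda t$ are small. See \cite[Section~1.5]{BGT}, also for asymptotic inverses.

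\subsection{Weighted equilibrium states}

Put $\alpha_i=\theta_{i-1}/\theta_i$ and $\phi_1\equiv1$. For $J\in\cL_n(X_{i+1})$, let $\phi_{i+1}(J)$ be the sum of $\phi_i(I)^{\alpha_i}$ over the words $I\in\cL_n(X_i)$ that project to $J$. By induction, $\phi_i(IJ)\le\phi_i(I)\phi_i(J)$. Define
\[
 Z_n=\sum_{J\in\cL_n(X_s)}\phi_s(J)^{\alpha_s},\qquad
 \psi_n(I)=\frac1{Z_n}\prod_{i=1}^s\phi_i(\tau_iI)^{\alpha_i-1}\quad(I\in\cL_n(X)).
\]
Summing over fibres shows that $\psi_n$ is a probability distribution, with
\begin{equation}\label{eq:marginal}
 (\tau_i\psi_n)(\tau_iI)=\frac{\phi_i(\tau_iI)^{\alpha_i}}{Z_n}\prod_{j>i}\phi_j(\tau_jI)^{\alpha_j-1}.
\end{equation}
Let $\iota_n(I)\in\RR^s$ have coordinates $\iota_{n,i}(I)=-\log(\tau_i\psi_n)(\tau_iI)$. Since $\theta_j\alpha_j=\theta_{j-1}$,
\begin{equation}\label{eq:constant}
 \ip{\ba}{\iota_n(I)}=\log Z_n\qquad\text{for all }I\in\cL_n(X).
\end{equation}

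\begin{proposition}\label{prop:known}
Put $P=\sup_\mu\ip{\ba}{\bh(\mu)}$.
\begin{enumerate}
\item $\gamma\log n_s=P$ \cite{KP}, and $\dimB K\cdot\log n_s=\sum_ia_i\htop(X_i)$ \cite[Proposition~3.3]{ZFeng}.
\item The supremum is attained at a unique measure $\eta$. It is ergodic, and $\eta[I]\gtrsim\psi_n(I)$ for $I\in\cL_n(X)$ \cite[Theorem~7.3]{DJFeng}.
\item A subshift $Y$ with weak specification has a unique measure of maximal entropy $\mu$, and $\mu[I]\asymp e^{-|I|\htop(Y)}$ for $I\in\cL(Y)$ \cite[Theorem~5.5]{DJFeng}.
\end{enumerate}
\end{proposition}

\subsection{A reduction of Theorem~\ref{thm:main}}

Entropy is affine, so the set
\[
 \cD=\{\bh(\mu)-\bh(\eta):\mu\text{ invariant}\}\subset\RR^s
\]
is convex. It is bounded and contains $0$. Its support function $\Psi(\bb)=\sup_{\bx\in\cD}\ip{\bb}{\bx}$ is nonnegative, Lipschitz, subadditive and positively homogeneous. We have $\Psi(\ba)=0$ and $c(\beta)=\Psi(\ba(\beta))$. Put
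\[
 \Psi_\bv(t)=\Psi(\ba+t\bv),\qquad
 \cN=\{\bv:\Psi_\bv(t)=O(|t|^\lambda)\text{ as }t\to0,\text{ for every }\lambda\}.
\]
By convexity, $\cN$ is a linear subspace. It contains $\ba$.

\begin{proposition}\label{prop:pressure}
If $\bv\notin\cN$, there are constants $0<c_-\le c_+$ and a regularly varying function $\omega$ of index $2$ such that
\begin{equation}\label{eq:omega}
 c_-\le\liminf_{t\to0}\frac{\Psi_\bv(t)}{\omega(|t|)}\le\limsup_{t\to0}\frac{\Psi_\bv(t)}{\omega(|t|)}\le c_+.
\end{equation}
One may take $c_-=1/c_+=\theta_1/2$, and $c_\pm=1$ if $s=2$. If $\dimH K<\dimB K$, then $\cN\ne\RR^s$.
\end{proposition}

Since $\Psi_\bv(t)\lesssim|t|$ for all $t$, it follows that
\begin{equation}\label{eq:global}
 \Psi_\bv(t)\lesssim_{\bv,\lambda}|t|^\lambda\quad(t\in\RR),\qquad
 \text{if }1\le\lambda<2,\text{ or if }\lambda\ge1\text{ and }\bv\in\cN.
\end{equation}
Define vectors
\[
 \be_j=\Bigl(\frac1{j!}\int_{\theta_{i-1}}^{\theta_i}(\log u)^j\,du\Bigr)_{i=1}^s,\qquad j\ge0.
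\]
Then $\be_0=\ba$, and integration of $u^\lambda$ gives
\begin{equation}\label{eq:generating}
 \ba(1+\lambda)=(1+\lambda)\sum_{j\ge0}\lambda^j\be_j\qquad(|\lambda|<1).
\end{equation}
The vectors $\be_0,\ldots,\be_{s-1}$ span $\RR^s$. Indeed, a vector orthogonal to all of them defines a step function on $(0,1)$ that is orthogonal to every polynomial in $\log u$ of degree less than $s$. This function changes sign at most $s-1$ times, so one such polynomial has matching signs, and the function is zero. Thus, when $\dimH K<\dimB K$, we may define
\[
 q=\min\{j:\be_j\notin\cN\}\in\{1,\ldots,s-1\},\qquad \bw=(-1)^q\be_q .
\]
For a gauge $g$, define $W_g(k)$ by $g(n_s^{-k})=\exp\{-kP-kW_g(k)\}$.

\begin{proposition}\label{prop:threshold}
Suppose that $\dimH K<\dimB K$ and that \eqref{eq:omega} holds for $\bv=\bw$. Put $V(z)=\omega(z^{-q})$.
\begin{enumerate}
\item All limit points of $c(1-1/z)/V(z)$ as $z\to\infty$ lie in $[c_-,c_+]$.
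\item If $\limsup_kW_g(k)/V(\log k)<c_-\Gamma_q^2$, then $\HH^g$ is not $\sigma$-finite on $K$.
\item If $\liminf_kW_g(k)/V(\log k)>c_+\Gamma_q^2$, then $\HH^g(K)=0$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main} from Propositions~\ref{prop:pressure} and~\ref{prop:threshold}]
The dimension gap forces $\htop(X)>0$, hence $\gamma>0$. As $c$ is Lipschitz near $1$ and $c(1)=0$, each $g_A$ is increasing near $0$. Parts (i) and (ii) follow from $V(z)=z^{-2q+o(1)}$.

Let $A_*$ be the supremum of the $A$ with $\HH^{g_A}(K)>0$. If $A<A'$, then $g_{A'}/g_A\to0$, so $\sigma$-finiteness for $g_A$ implies $\HH^{g_{A'}}(K)=0$. This gives the two alternatives in (iii). Proposition~\ref{prop:threshold} yields $c_-/c_+\le A_*/\Gamma_q^2\le c_+/c_-$. We may take $c_\pm=1$ when $s=2$, and also for full shifts by \eqref{eq:quadratic} below.
\end{proof}

\section{Approximate cubes and entropy estimates}\label{sec:cubes}

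Call $x,x'\in X$ equivalent at level $k$ if $\tau_i(x_n)=\tau_i(x'_n)$ whenever $n\le\theta_ik$, for all $i$. The classes are the \emph{level-$k$ cubes}, and they form a partition $\cQ_k$ of $X$. The map $R$ sends distinct cubes into distinct closed boxes of a grid with side lengths $n_i^{-\lfloor\theta_ik\rfloor}\asymp n_s^{-k}$.

\begin{lemma}\label{lem:density}
Let $g$ be a gauge.
\begin{enumerate}
\item If $\HH^g(K)>0$, there is a probability measure $\nu$ on $X$ with $\nu(Q)\lesssim g(n_s^{-k})$ for all $k$ and $Q\in\cQ_k$.
\item If a probability measure $\nu$ on $X$ satisfies $\max_{Q\in\cQ_k}\nu(Q)=o(g(n_s^{-k}))$, then $\HH^g$ is not $\sigma$-finite on $K$.
\end{enumerate}
\end{lemma}

\begin{proof}
Frostman's lemma \cite[Lemma~3.1.1]{BP} gives a probability measure on $K$ that assigns mass $\lesssim g(\diam B)$ to every ball $B$. Lift it to $X$. Each $R(Q)$ is covered by boundedly many balls of diameter $n_s^{-k}$, which proves (i).

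If $\diam U<n_s^{-k+1}$, then $R^{-1}(U)$ meets boundedly many level-$k$ cubes. Under the hypothesis of (ii), $R\nu$ therefore has no atoms, and $\nu(R^{-1}U)=o(g(\diam U))$ uniformly as $\diam U\to0$. So every set of finite $\HH^g$ measure is $R\nu$-null.
\end{proof}

We shall repeatedly use the following \emph{gluing}. Let $B_1,B_2,\ldots$ be consecutive intervals partitioning $\NN$, with $\#B_r>p$, and let $I_r$ be admissible words of length $\#B_r-p$. There is $y\in X$ whose restriction to $B_r$ is $W_rI_rW'_r$, where $|W_r|+|W'_r|=p$. To construct it, choose $W_r$ to join the whole word built so far to $I_r$, and then extend to the right until $B_r$ is filled. Make all choices by a fixed rule. We call $|W_r|\in\{0,\ldots,p\}$ the $r$-th \emph{offset}.

We also use Misiurewicz's estimate \cite[proof of Theorem~8.6]{Walters}. If $\nu_j$ are probability measures on $X$, $N_j\to\infty$, and $N_j^{-1}\sum_{n<N_j}\sigma^n\nu_j\to\mu$ weakly, then $\mu$ is invariant and
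\begin{equation}\label{eq:mis}
 \limsup_{j}N_j^{-1}H(\tau_i\nu_j|N_j)\le h(\tau_i\mu)\qquad(1\le i\le s).
\end{equation}

\begin{lemma}\label{lem:invariant}
There is a constant $C$ such that each distribution $\zeta$ on $\cL_n(X)$ admits an invariant measure $\mu$ with $H(\tau_i\zeta)\le nh(\tau_i\mu)+C$ for all $i$.
\end{lemma}

\begin{proof}
Glue independent words of law $\zeta$ in intervals of length $n+p$. The first $r$ offsets and the first $r(n+p)$ digits of $\tau_iy$ determine $\tau_iI_1,\ldots,\tau_iI_r$. So \eqref{eq:mis} gives $\mu$ with $(n+p)h(\tau_i\mu)\ge H(\tau_i\zeta)-\log(p+1)$ for all $i$.
\end{proof}

Now fix the partition with $\#B_r=r+p$, and put $t_r=\max B_r$. Only $O(\sqrt k)$ of these intervals meet $[1,k]$, and they have length $O(\sqrt k)$. Let $\cR_i(k)=\{r:B_r\subset(\theta_{i-1}k,\theta_ik]\}$. For a sequence $\boldsymbol\zeta$ of distributions $\zeta_r$ on $\cL_r(X)$, put
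\[
 F_{\boldsymbol\zeta}(k)=\sum_{i=1}^s\sum_{r\in\cR_i(k)}H(\tau_i\zeta_r).
\]

\begin{lemma}\label{lem:blocks}
Let $g$ be a gauge.
\begin{enumerate}
\item If $F_{\boldsymbol\zeta}(k)\ge-\log g(n_s^{-k})+k^{4/5}$ for all large $k$, then $\HH^g$ is not $\sigma$-finite on $K$.
\item Let $\nu$ be as in Lemma~\ref{lem:density}\textup{(i)}, and let $\zeta_r$ be the law under $\nu$ of the first $r$ digits in $B_r$. Then $F_{\boldsymbol\zeta}(k)\ge-\log g(n_s^{-k})-O(\sqrt k)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Choose independent words $I_r$ of law $\zeta_r$, and put $Y_{r,i}=-\log(\tau_i\zeta_r)(\tau_iI_r)$. This variable has mean $H(\tau_i\zeta_r)$. It exceeds $r\log\#\cA+t$ with probability at most $e^{-t}$, so its variance is $O(r^2)$. By Kolmogorov's strong law, $\sum_{r\le N}(Y_{r,i}-\EE Y_{r,i})=o(N^{1.55})$ almost surely. Hence there is an event $E$ of positive probability on which, with a uniform constant,
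\[
 \sum_i\sum_{r\in\cR_i(k)}Y_{r,i}\ge F_{\boldsymbol\zeta}(k)-O(k^{0.775})\qquad\text{for all }k.
\]
Let $\nu$ be the law of the glued point, conditioned on $E$. Fix $Q\in\cQ_k$ and one of the $e^{O(\sqrt k)}$ patterns of offsets of the intervals meeting $[1,k]$. These determine $\tau_iI_r$ for all $i$ and $r\in\cR_i(k)$. If these values occur on $E$, then by independence their probability is at most $\exp\{-F_{\boldsymbol\zeta}(k)+O(k^{0.775})\}$. Sum over the patterns and apply Lemma~\ref{lem:density}(ii).

(ii) The $\nu$-entropy of $\cQ_k$ is at least $-\log g(n_s^{-k})-O(1)$. A cube is determined by the words whose entropies occur in $F_{\boldsymbol\zeta}(k)$, together with $O(\sqrt k)$ further digits. Now use subadditivity of entropy.
\end{proof}

A \emph{profile} is a measurable map $\bx:\RR\to\cD$. Its \emph{gain} is
\[
 G_\bx(z)=\sum_{i=1}^s\int_{\theta_{i-1}}^{\theta_i}x_i(z+\log u)\,du .
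\]
This is a Lipschitz function, because $e^zG_\bx(z)=\sum_i\int_{\theta_{i-1}e^z}^{\theta_ie^z}x_i(\log t)\,dt$.

\begin{lemma}\label{lem:profile}
\begin{enumerate}
\item If a Lipschitz profile satisfies $G_\bx(\log k)\ge W_g(k)+k^{-1/6}$ for all large $k$, then $\HH^g$ is not $\sigma$-finite on $K$.
\item If $\HH^g(K)>0$, some profile satisfies $G_\bx(\log k)\ge W_g(k)-O(k^{-1/2})$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), choose invariant measures $\mu_r$ with $\bh(\mu_r)=\bh(\eta)+\bx(\log t_r)$, and take $\zeta_r=\mu_r|r$. Then $H(\tau_i\zeta_r)\ge rh(\tau_i\mu_r)$, and $\bx(\log t)$ varies by $O(1/r)$ on $B_r$. Hence $F_{\boldsymbol\zeta}(k)\ge kP+kG_\bx(\log k)-O(\sqrt k)$, and Lemma~\ref{lem:blocks}(i) applies.

For (ii), apply Lemma~\ref{lem:invariant} to the $\zeta_r$ of Lemma~\ref{lem:blocks}(ii) to obtain measures $\mu_r$. Put $\bx(\log t)=\bh(\mu_r)-\bh(\eta)$ for $t_{r-1}<t\le t_r$, where $t_0=0$. Then $F_{\boldsymbol\zeta}(k)\le kP+kG_\bx(\log k)+O(\sqrt k)$.
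\end{proof}

\section{Proof of Proposition~\ref{prop:pressure}}\label{sec:pressure}

We compare $\Psi_\bv$ with the moment generating function of a nearly additive process, and then study that process.

\subsection{Moment generating functions}

For every distribution $\zeta$ on $\cL_n(X)$,
\begin{equation}\label{eq:cross}
 H(\tau_i\zeta)=\EE_\zeta\iota_{n,i}-D(\tau_i\zeta\,\|\,\tau_i\psi_n).
\end{equation}
Lemma~\ref{lem:invariant} and the inequality $H(\tau_i\mu|n)\ge nh(\tau_i\mu)$ give
\begin{equation}\label{eq:finite}
 \max_\zeta\ip{\bb}{\bH(\zeta)}=n\Psi(\bb)+n\ip{\bb}{\bh(\eta)}+O(1),
\end{equation}
uniformly for bounded $\bb\ge0$. By \eqref{eq:constant} and \eqref{eq:cross}, the maximum for $\bb=\ba$ equals $\log Z_n$ and is attained at $\psi_n$. So $\log Z_n=nP+O(1)$. Comparing this with $\bH(\eta|n)\ge n\bh(\eta)$, we obtain
\begin{equation}\label{eq:bounded}
\begin{gathered}
 \bH(\eta|n)=n\bh(\eta)+O(1),\qquad D(\tau_i\eta|n\,\|\,\tau_i\psi_n)=O(1),\\
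 \EE_\eta\iota_n=n\bh(\eta)+O(1).
\end{gathered}
\end{equation}
Extend each $\psi_N$ arbitrarily to a measure on $X$. By \eqref{eq:mis} and the uniqueness of $\eta$,
\begin{equation}\label{eq:average}
 N^{-1}\sum_{j<N}\sigma^j\psi_N\longrightarrow\eta .
\end{equation}

Fix $\bv\in\RR^s$, and choose $t_0>0$ with $t_0|v_i|\le a_i/2$ for all $i$. Put
\[
 \kappa=a_1/2=\theta_1/2,\qquad S_n=\ip{\bv}{\iota_n-\EE_\eta\iota_n},\qquad L_n(t)=\log\EE_\eta e^{tS_n},
\]
where $S_n$ is viewed as a function of $x_1\cdots x_n$.

\begin{lemma}\label{lem:mgf}
There is a constant $C$ such that, for all $n$ and $|t|\le t_0$,
\begin{equation}\label{eq:mgf}
 \kappa^{-1}L_n(\kappa t)-C\le n\Psi_\bv(t)\le\kappa L_n(t/\kappa)+C.
\end{equation}
If $s=2$, this also holds with $\kappa$ replaced by $1+t(v_1+v_2)$.
\end{lemma}

\begin{proof}
We first compare $\eta$ and $\psi_n$. Split a word of length $N$ into three pieces of lengths $j,n,j'$, with middle piece $I$. Let $\varrho_i$ be the ratio of $\tau_i\psi_j\otimes\tau_i\psi_n\otimes\tau_i\psi_{j'}$ to $\tau_i\psi_N$, evaluated at the $\tau_i$-image of the word. By \eqref{eq:constant},
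\[
 \prod_i\varrho_i^{a_i}=\frac{Z_N}{Z_jZ_nZ_{j'}}\asymp1 .
\]
If $f\ge0$ is a function of $\tau_iI$, then $\EE_{\psi_N}(f\varrho_i)\le\EE_{\psi_n}f$. For any function $f\ge0$ of $I$, H\"older's inequality therefore gives
\[
 \EE_{\psi_N}f^{a_1}\lesssim\EE_{\psi_N}\Bigl((f\varrho_1)^{a_1}\prod_{i>1}\varrho_i^{a_i}\Bigr)\le(\EE_{\psi_n}f)^{a_1}.
\]
If $f$ depends only on $\tau_sI$, we likewise have $\EE_{\psi_N}f\lesssim\EE_{\psi_N}\prod_i(f\varrho_i)^{a_i}\le\EE_{\psi_n}f$. Average over $j$, and use \eqref{eq:average} and Proposition~\ref{prop:known}(ii). We get
\begin{equation}\label{eq:transfer}
 \EE_\eta f^{a_1}\lesssim(\EE_{\psi_n}f)^{a_1},\qquad \EE_{\psi_n}f\lesssim\EE_\eta f,
\end{equation}
and $\EE_\eta f\asymp\EE_{\psi_n}f$ when $f$ depends only on $\tau_sI$.

Write $\bb=\ba+t\bv$ and $D_i=D(\tau_i\zeta\|\tau_i\psi_n)$. By \eqref{eq:cross}--\eqref{eq:bounded},
\[
 n\Psi_\bv(t)=\max_\zeta\Bigl\{t\EE_\zeta S_n-\sum_ib_iD_i\Bigr\}+O(1).
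\]
Since $0\le D_i\le D_1$, we have $\kappa D_1\le\sum_ib_iD_i\le2D_1$. By Gibbs' variational principle, the maximum lies between $2\log\EE_{\psi_n}e^{tS_n/2}$ and $\kappa\log\EE_{\psi_n}e^{tS_n/\kappa}$. Now \eqref{eq:transfer} gives \eqref{eq:mgf}.

If $s=2$, then $S_n$ depends only on $\tau_2I$. The maximum is then attained with $D_1=D_2$, and it equals $(b_1+b_2)\log\EE_{\psi_n}e^{tS_n/(b_1+b_2)}$. This proves the last assertion.
\end{proof}

\subsection{Asymptotic independence}

Put $\chi_n(t)=\EE_\eta e^{\mathrm itS_n}$. The use of ergodicity in the next proof follows Eagleson \cite{Eagleson}.

\begin{lemma}\label{lem:factor}
The variables $S_{n+n'}-S_n-S_{n'}\circ\sigma^n$ are bounded in $L^1(\eta)$, and
\[
 \lim_{t\to0}\ \sup_{n,n'}|\chi_{n+n'}(t)-\chi_n(t)\chi_{n'}(t)|=0.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:bounded}, $\tau_i\eta|(n+n')$ has bounded relative entropy with respect to both $\tau_i\psi_{n+n'}$ and $\tau_i\psi_n\otimes\tau_i\psi_{n'}$. The inequality $\EE_\mu|\log(d\mu/d\mu')|\le D(\mu\|\mu')+2$ now gives the first claim. Applying it to the splittings $n+1=1+n$ shows that $\|S_n\circ\sigma-S_n\|_1=O(1)$.

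Pass to the two-sided extension of $\eta$, which is ergodic. Put $U=e^{\mathrm itS_n}\circ\sigma^{-n}$ and $U'=e^{\mathrm itS_{n'}}$. These depend on the past $(x_j)_{j\le0}$ and the future $(x_j)_{j\ge1}$, respectively, and $\chi_{n+n'}(t)=\EE UU'+O(|t|)$. Since $\|U\circ\sigma-U\|_1=O(|t|)$, every bounded $f$ satisfies
\[
 |\EE Uf-\EE U\,\EE f|\le O(J|t|)\|f\|_\infty+\Bigl\|\frac1J\sum_{j<J}f\circ\sigma^j-\EE f\Bigr\|_1\qquad(J\ge1).
\]
By the ergodic theorem, the left side tends to $0$ as $t\to0$, uniformly in $n$. The same holds for $U'$.

By \eqref{eq:bounded}, past and future have finite mutual information. Their joint law therefore has a density with respect to the product of their laws. Approximate this density in $L^1$ by finite sums of products of a bounded function of the past and a bounded function of the future. The preceding estimate, applied to each factor, gives $\EE UU'-\EE U\,\EE U'\to0$ uniformly.
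\end{proof}

\begin{lemma}\label{lem:dichotomy}
Either $\bv\in\cN$ and $(S_n)$ is tight under $\eta$, or \eqref{eq:omega} holds with the constants stated in Proposition~\ref{prop:pressure}.
\end{lemma}

\begin{proof}
Define
\[
 \rho_n^{-1}=\sup\{t\in(0,t_0]:n\Psi_\bv(t)\le1,\ n\Psi_\bv(-t)\le1\},\qquad \varsigma_n=\|S_n\|_2,\qquad r_n=\frac{\varsigma_n}{\rho_n}.
\]
The sequence $\rho_n$ is nondecreasing, and $\rho_{Mn}\le M\rho_n$ by convexity. By \eqref{eq:mgf},
\begin{equation}\label{eq:ui}
 L_{n'}(\pm\kappa/\rho_n)\le n'/n+C\qquad\text{for all }n,n'.
\end{equation}
In particular $r_n=O(1)$. If $\rho_n$ is bounded, then $\Psi_\bv$ vanishes near $0$ and $\varsigma_n$ is bounded, so the first alternative holds. Assume that $\rho_n\to\infty$.

By Lemma~\ref{lem:factor}, along any subsequence on which the laws of $S_n/\rho_{n+n'}$ and $S_{n'}/\rho_{n+n'}$ converge, the law of $S_{n+n'}/\rho_{n+n'}$ converges to the convolution of the limits. Similarly, a limit law of $S_{Mn}/\rho_n$ is the $M$-fold convolution of one of $S_n/\rho_n$. The bound \eqref{eq:ui} gives tightness and convergence of moments. Hence
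\begin{equation}\label{eq:variance}
 \varsigma_{n+n'}^2=\varsigma_n^2+\varsigma_{n'}^2+o(\rho_{n+n'}^2)\qquad(n+n'\to\infty).
\end{equation}
Also, for fixed $M$ and uniformly for $|\lambda|\le\kappa/2$,
\begin{equation}\label{eq:power}
 L_{Mn}(\lambda/\rho_n)=ML_n(\lambda/\rho_n)+o(1)=M\bigl(\tfrac12\lambda^2r_n^2+O(|\lambda|^3)\bigr)+o(1),
\end{equation}
where the constant in $O(|\lambda|^3)$ does not depend on $M$. Finally, \eqref{eq:mgf} and convexity show that, for $0<\lambda\le\kappa/2$ and large $n$,
\begin{equation}\label{eq:rho}
 L_{Mn}(\pm\lambda/\rho_n)\le C'\quad\Longrightarrow\quad\rho_{Mn}\le C''\rho_n/\lambda,
\end{equation}
where $C''$ depends on $C'$ but not on $M$.

\smallskip
\emph{Case 1: $r_n\to0$.} By \eqref{eq:ui}, $L_n(\pm\kappa/(2\rho_n))\to0$. So \eqref{eq:power} and \eqref{eq:rho} give $\rho_{Mn}\le C\rho_n$ for $n\ge n(M)$, with $C$ independent of $M$. Thus $\rho_n\le n^{o(1)}$. Since $\Psi_\bv(\pm1/\rho_n)\le1/n$, we get $\bv\in\cN$. Also $\varsigma_n\le n^{o(1)}$.

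To prove tightness, put $d_n(t)=1-|\chi_n(t)|^2$. Then $d_n(2t)\le4d_n(t)$ and $d_n(t)\le t^2\varsigma_n^2$. Fix $0<\delta\le1/5$, so that $1-(1-\delta/4)^5\ge9\delta/8$. By Lemma~\ref{lem:factor}, for sufficiently small $|t|$ and every $n$, the inequality $d_n(t)\ge\delta$ implies $d_{5n}(t/2)\ge\delta$. Iteration would give $\varsigma_{5^jn}\gtrsim2^j$, which is impossible. Hence $\sup_nd_n(t)\to0$ as $t\to0$. The symmetrisations of the $S_n$ are therefore tight, and so is $S_n-\mathsf m_n$, where $\mathsf m_n$ is a median. By Lemma~\ref{lem:factor}, $\mathsf m_{n+n'}-\mathsf m_n-\mathsf m_{n'}$ is bounded. So $\mathsf m_n$ is a linear function of $n$ up to $O(1)$. Its slope is zero because $|\mathsf m_n|\lesssim\varsigma_n$. Thus $(S_n)$ is tight.

\smallskip
\emph{Case 2: $\limsup r_n>0$.} Take $\lambda=\min\{\kappa/2,(M^{1/2}r_n+M^{1/3})^{-1}\}$ in \eqref{eq:power} and \eqref{eq:rho}. This gives
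\[
 \rho_{Mn}\le C(M^{1/2}\varsigma_n+M^{1/3}\rho_n)\qquad(n\ge n(M)),
\]
with $C$ independent of $M$. Choose $0<\delta<\min\{\limsup r_n,1/(4C)\}$, and then $M\ge2$ with $M^{1/6}\delta\ge1$. If $n$ is large and $r_n\ge\delta$, then $\rho_{Mn}\le2CM^{1/2}\varsigma_n$, while $\varsigma_{Mn}\ge M^{1/2}\varsigma_n/2$ by \eqref{eq:variance}. So $r_{Mn}\ge\delta$. Thus $r_n\ge\delta$ along a geometric progression. For $n\le n'\le Mn$ we have $\varsigma_{n'}^2\ge\varsigma_n^2-o(\rho_{n'}^2)$ and $\rho_{n'}\le M\rho_n$. Therefore $\varsigma_n\asymp\rho_n$ for all large $n$.

Now \eqref{eq:variance} gives $\varsigma_{n+1}\sim\varsigma_n\sim\max_{j\le n}\varsigma_j$, and $\varsigma_{Mn}^2\sim M\varsigma_n^2$ for every $M$. So $\varsigma_n^2$ is regularly varying of index $1$ at infinity. Consequently
\[
 \omega(t)=\frac1{2N(t)},\qquad N(t)=\min\{n:\varsigma_n\ge1/t\},
\]
is regularly varying of index $2$.

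Fix a small $\varepsilon>0$ and take $n=N(|t|/\varepsilon)$. As $t\to0$, we have $|t|\varsigma_n\to\varepsilon$ and $n\sim\varepsilon^2N(|t|)$. Apply \eqref{eq:mgf} at length $Mn$, insert \eqref{eq:power}, and divide by $M$. Letting $t\to0$ and then $M\to\infty$, we find that all limit points of $n\Psi_\bv(t)$ lie between $\kappa\varepsilon^2/2-O(\varepsilon^3)$ and $\varepsilon^2/(2\kappa)+O(\varepsilon^3)$. Letting $\varepsilon\to0$ proves \eqref{eq:omega} with $c_-=\kappa=1/c_+$. If $s=2$, the last assertion of Lemma~\ref{lem:mgf} replaces $\kappa$ in this step by a number tending to $1$.
\end{proof}

\subsection{The degenerate case}

The following lemma completes the proof of Proposition~\ref{prop:pressure}.

\begin{lemma}
If $\cN=\RR^s$, then $\dimH K=\dimB K$.
\end{lemma}

\begin{proof}
We show, for $i=s,s-1,\ldots,1$, that $\tau_i\eta$ has maximal entropy on $X_i$ and that $\phi_i(I)\asymp e^{\lambda_i|I|}$ for some $\lambda_i$. Proposition~\ref{prop:known}(i) then gives the lemma.

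Assume the claim for all indices greater than $i$, and put $\mu=\tau_i\eta$ and $h=h(\mu)$. By \eqref{eq:marginal}, there is $\lambda$ with
\begin{equation}\label{eq:gibbs}
 (\tau_i\psi_n)(I)\asymp\phi_i(I)^{\alpha_i}e^{-\lambda n}\qquad(I\in\cL_n(X_i)).
\end{equation}
The right side is submultiplicative. Summing over prefixes and suffixes and using \eqref{eq:average} gives $\mu[I]\lesssim(\tau_i\psi_n)(I)$. The reverse bound follows from Proposition~\ref{prop:known}(ii). Hence $\mu[I]\asymp(\tau_i\psi_n)(I)$, and for some $C$,
\begin{equation}\label{eq:sub}
 \mu[JIJ']\le C\mu[J]\mu[I]\mu[J'].
\end{equation}

Fix $\varepsilon<1/(2C+1)$. Call a word $J$ \emph{good} if $\bigl|\log\mu[J]+|J|h\bigr|\le B$. Apply Lemma~\ref{lem:dichotomy} to the $i$-th unit vector. Together with \eqref{eq:bounded}, it allows us to choose $B$ so that the good words of each length have total measure at least $1-\varepsilon$.

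Fix $I\in\cL(X_i)$ and let $N$ be large. Consider the words $JIJ'$ of length $N$ with $|J|=j$, which have total measure $\mu[I]>0$. By \eqref{eq:sub}, those for which $J$ or $J'$ is not good have measure at most $2C\varepsilon\mu[I]$. By the $L^1$ ergodic theorem, those for which $JIJ'$ is not good have measure at most $\varepsilon\mu[I]+o(1)$ on average over $j$. So there are $J,J'$ such that $J$, $J'$ and $JIJ'$ are all good. Now \eqref{eq:sub} gives $\mu[I]\ge C^{-1}e^{-3B}e^{-|I|h}$.

Thus $\#\cL_n(X_i)\lesssim e^{nh}$, and $\mu$ has maximal entropy. By Proposition~\ref{prop:known}(iii), $\mu[I]\asymp e^{-|I|h}$. For $i\ge2$ we have $\alpha_i>0$, so \eqref{eq:gibbs} gives the claim about $\phi_i$. For $i=1$ that claim is trivial.
\end{proof}

\section{Proof of Proposition~\ref{prop:threshold}}\label{sec:threshold}

Note that $V(z)=z^{-2q+o(1)}$ and $V(uz)/V(z)\to u^{-2q}$. We write $\lambda_0=(2q+1)/(q+1)\in(1,2)$.

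\subsection{The function $c$}

By \eqref{eq:generating},
\[
 c(1-u)=(1-u)\Psi(\ba+u^q\bw+E_u),\qquad E_u=\sum_{1\le j<q}(-u)^j\be_j+O(u^{q+1}).
\]
Fix $\delta\in(0,1)$, and expand the last error term in a basis of $\RR^s$. Use subadditivity and \eqref{eq:global}, with exponent $2q+1$ for the $\be_j\in\cN$ and $\lambda_0$ for the basis vectors. This gives $\Psi(\delta\ba\pm E_u)=O(u^{2q+1})$. Hence
\begin{align*}
 \Psi((1+\delta)\ba+u^q\bw)-O(u^{2q+1})&\le\Psi(\ba+u^q\bw+E_u)\\
 &\le\Psi((1-\delta)\ba+u^q\bw)+O(u^{2q+1}).
\end{align*}
Apply \eqref{eq:omega} and let $\delta\to0$. This proves (i).

\subsection{Construction of a profile}

For $\bx\in\cD$ put $\cost(\bx)=-\ip{\ba}{\bx}\ge0$. By the definition of $\Psi$,
\begin{equation}\label{eq:young}
 t\ip{\bv}{\bx}\le\cost(\bx)+\Psi_\bv(t)\qquad(t\in\RR).
\end{equation}
If a profile is smooth with bounded derivatives up to order $q+1$, Taylor's formula gives
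\begin{equation}\label{eq:taylor}
 G_\bx(z)=-\cost(\bx(z))+\sum_{j=1}^q\ip{\be_j}{\bx^{(j)}(z)}
 +O\Bigl(\sup_{z'\ge z/2}|\bx^{(q+1)}(z')|+e^{-z/3}\Bigr).
\end{equation}
Here $e^{-z/3}$ accounts for the range $u<e^{-z/2}$ in the definition of $G_\bx$.

Let $I(y)=\inf\{\cost(\bx):\bx\in\cD,\ \ip{\bw}{\bx}\ge y\}$. This function is convex and nondecreasing. It is finite near $0$, since $\Psi_\bw(t)>0$ for $t>0$. Put
\[
 y(z)=2c_-\Gamma_q\,z^qV(z)=z^{-q+o(1)}.
\]
For large $z$, let $t\ge0$ be a subgradient of $I$ at $y=y(z)$. Then $\cost(\bx)\ge I(y)+t(\ip{\bw}{\bx}-y)$ on $\cD$, so
\[
 0\le I(y)\le ty-\Psi_\bw(t).
\]
Since $\Psi_\bw(t)/t$ is positive and nondecreasing, this forces $t\to0$ as $z\to\infty$. Regular variation then gives $t=\lambda z^{-q}$ with $\lambda=O(1)$. Therefore
\[
 I(y(z))\le(2c_-\Gamma_q\lambda-c_-\lambda^2+o(1))V(z)\le(c_-\Gamma_q^2+o(1))V(z).
\]
Points of $\cD$ may be scaled towards $0$. So there is a profile $\tilde\bx$, constant between consecutive integers and zero for $z\le1$, such that
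\[
 \ip{\bw}{\tilde\bx(z)}\sim y(z),\qquad \cost(\tilde\bx(z))\le(c_-\Gamma_q^2+o(1))V(z).
\]
Use \eqref{eq:young} and \eqref{eq:global}, first with $t=\pm z^{-q}$ and then with $t=\pm z^{-1/2}$. This gives
\begin{equation}\label{eq:sizes}
 |\tilde\bx(z)|\le z^{-q+o(1)},\qquad |\ip{\bv}{\tilde\bx(z)}|\le z^{-2q+1/2+o(1)}\quad(\bv\in\cN).
\end{equation}

Let $\varrho$ be a smooth probability density supported near $1$, and put $\bx(z)=\int\tilde\bx(zu)\varrho(u)\,du$. Each value is a finite convex combination of points of $\cD$, so $\bx$ is a profile. It is smooth, and for $z>0$,
\[
 \bx^{(j)}(z)=z^{-j}\int\tilde\bx(zu)\varrho_j(u)\,du,\qquad \varrho_j=(-1)^j(u^j\varrho)^{(j)}.
\]
By \eqref{eq:sizes}, the terms $1\le j<q$ and the error in \eqref{eq:taylor} are $o(V(z))$. Integration by parts gives $\int u^{-q}\varrho_q=(-1)^q\Gamma_q\int u^{-q}\varrho$. Since $\be_q=(-1)^q\bw$ and $y(uz)/y(z)\to u^{-q}$, we obtain
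\[
 \liminf_{z\to\infty}\frac{G_\bx(z)}{V(z)}\ge c_-\Gamma_q^2\int(2u^{-q}-u^{-2q})\varrho(u)\,du .
\]
The integral tends to $1$ as the support of $\varrho$ shrinks. Lemma~\ref{lem:profile}(i) now proves (ii).

\subsection{The dual estimate}

Suppose that $\HH^g(K)>0$ and $W_g(k)\ge AV(\log k)$ for all large $k$, where $A>0$. We must show that $A\le c_+\Gamma_q^2$. Since gains are Lipschitz, Lemma~\ref{lem:profile}(ii) gives a profile with $G_\bx(z)\ge(A-o(1))V(z)$ as $z\to\infty$.

Fix a smooth, compactly supported, nonzero function $\chi\ge0$ on $\RR$. Put $N=2q(2q+1)$ and, for $L\ge1$ and $T>0$,
\[
 f_0(z)=z^{2q-1}\chi(L^{-1}\log z)^N\quad(z>0),\qquad f(z)=f_0(z/T),
\]
both extended by zero. For $1\le j\le2q$ we have $|f_0^{(j)}|\lesssim_L f_0^{1-j/N}$. So $|f_0^{(j)}|^\lambda f_0^{1-\lambda}$ is bounded on $\{f_0>0\}$ whenever $j\lambda\le N$. Integrals involving such quotients are taken over this set. We let $T\to\infty$ with $L$ fixed.

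By Fubini's theorem,
\[
 \int fG_\bx\,dz=\int\ip{\bb(z)}{\bx(z)}\,dz\le\int\Psi(\bb(z))\,dz,\qquad
 b_i(z)=\int_{\theta_{i-1}}^{\theta_i}f(z-\log u)\,du .
\]
By Taylor's formula, $\bb$ differs from $\sum_{j=0}^{2q}(-1)^jf^{(j)}\be_j$ in $L^1(\RR)$ by $O(\|f^{(2q+1)}\|_1)=O(T^{-2q})$. Fix $\delta\in(0,1)$ and put $\delta'=\delta/(2q-1)$. Subadditivity gives
\begin{align*}
 \int fG_\bx\le{}&\int\Psi\bigl((1-\delta)f\ba+f^{(q)}\bw\bigr)\\
 &+\sum_{\substack{1\le j\le2q\\ j\ne q}}\int\Psi\bigl(\delta'f\ba+(-1)^jf^{(j)}\be_j\bigr)+O(T^{-2q}).
\end{align*}
Apply \eqref{eq:global} to the $j$-th summand, with $\lambda=2q+1$ if $j<q$ and $\lambda=\lambda_0$ if $j>q$. In both cases $2q+1\le j\lambda\le N$. The summand is therefore
\[
 \lesssim\int|f^{(j)}|^\lambda f^{1-\lambda}\lesssim T^{1-j\lambda}\le T^{-2q}=o(TV(T)).
\]
The remaining term equals
\[
 T\int(1-\delta)f_0\,\Psi_\bw\Bigl(\frac{T^{-q}f_0^{(q)}}{(1-\delta)f_0}\Bigr).
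\]
For large $T$ and all real $\lambda$, we have $\Psi_\bw(\lambda T^{-q})\lesssim(|\lambda|+|\lambda|^3)V(T)$. This follows from Potter's bound when $|\lambda|T^{-q}$ is small, and from $\Psi_\bw(t)\lesssim|t|\lesssim|t|^3$ otherwise. As $3q\le N$, Fatou's lemma applies. Divide by $TV(T)$, let $T\to\infty$, and then let $\delta\to0$. We arrive at the Hardy-type inequality
\begin{equation}\label{eq:hardy}
 A\int\frac{f_0(z)}{z^{2q}}\,dz\le c_+\int\frac{f_0^{(q)}(z)^2}{f_0(z)}\,dz .
\end{equation}
The integral on the left is $L\int\chi^N$. With $\chi$ evaluated at $L^{-1}\log z$, we have
\[
 f_0^{(q)}(z)=z^{q-1}\bigl(\Gamma_q\chi^N+O(\chi^{N-q}/L)\bigr),
\]
so the integral on the right is $\Gamma_q^2L\int\chi^N+O(1)$. Letting $L\to\infty$ in \eqref{eq:hardy} gives $A\le c_+\Gamma_q^2$. This proves (iii).\qed

\section{Proof of Theorem~\ref{thm:all}}\label{sec:all}

Suppose that $\HH^g(K)>0$, and take $\nu$ from Lemma~\ref{lem:density}(i). We improve $\nu$ in one of two ways, according to whether its short blocks have nearly maximal entropy. Put
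\[
 h=\htop(X),\qquad C_0=2p\log\#\cA+2\log(p+1)+2.
\]

\subsection{Blocks of small entropy}

Assume first that, for some $\ell>p$, there are infinitely many $n$ with $H((\sigma^n\nu)|\ell)\le\ell h-C_0$. Among these, choose positions $p<u_1<u_2<\cdots$ with $\theta_1u_{j+1}>u_j+\ell+p$, such that the laws of the words $U_j=x_{u_j+1}\cdots x_{u_j+\ell}$ converge to some $\zeta$. Let $\zeta'$ be the average of $\zeta$ and the uniform distribution on $\cL_\ell(X)$. The functions $f_j=-\log\zeta'(U_j)$ are uniformly bounded, and
\[
 \lim_j\EE_\nu f_j\le H(\zeta)+\log2<\ell h-C_0+1.
\]

By Koml\'os' theorem \cite{Komlos}, an $L^1$-bounded sequence has a subsequence whose Ces\`aro means converge almost everywhere. Pass to such a subsequence. The limit has integral less than $\ell h-C_0+1$. So there are $J_0$ and a Borel set $E$ with $\nu(E)>0$ on which $\sum_{j\le J}f_j\le J(\ell h-C_0+1)$ for all $J\ge J_0$. Since $\zeta'$ is a probability distribution,
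\begin{equation}\label{eq:kraft}
 \#\{(U_1(x),\ldots,U_J(x)):x\in E\}\le e^{J(\ell h-C_0+1)}\qquad(J\ge J_0).
\end{equation}

Partition $\NN$ into the \emph{windows} $(u_j,u_j+\ell]$ and the complementary intervals, which we call \emph{gaps}. Choose $x$ with law $\nu(\cdot\mid E)$. Independently, choose independent uniform words $U'_j\in\cL_{\ell-p}(X)$. Assign $U'_j$ to the $j$-th window. To each gap assign the restriction of $x$ to that gap, with its last $p$ digits deleted. Glue these words to obtain $y\in X$, and let $\nu'$ be the law of $y$.

Fix $Q\in\cQ_k$ with $k$ large, and let $J$ be the number of windows contained in $[1,\theta_1k]$. Since $u_{J+2}>k$, at most $2J+3$ intervals meet $[1,k]$. Fix their offsets. The condition $y\in Q$ then prescribes $U'_1,\ldots,U'_J$. These values have probability at most $e^{-J(\ell-p)h}$, because $\#\cL_n(X)\ge e^{nh}$. The same condition determines the level-$k$ cube of $x$ once we also know
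\begin{itemize}
\item the words $U_1,\ldots,U_{J+1}$;
\item the last $p$ digits of $x$ in each of the first $J+2$ gaps;
\item the last $p$ digits of $x$ in $[1,\theta_ik]$, for each $i$.
\end{itemize}
Indeed, every other relevant digit of $x$ appears in $y$ at a known position at most $p$ places later. By \eqref{eq:kraft} and independence,
\[
 \nu'(Q)\lesssim(p+1)^{2J}e^{-J(\ell-p)h}e^{J(\ell h-C_0+1)}(\#\cA)^{pJ}g(n_s^{-k})\le e^{-J}g(n_s^{-k}).
\]
As $J\to\infty$ with $k$, Lemma~\ref{lem:density}(ii) shows that $\HH^g$ is not $\sigma$-finite on $K$.

\subsection{Blocks of nearly maximal entropy}

In the remaining case, for every $\ell>p$ we have $H((\sigma^n\nu)|\ell)>\ell h-C_0$ for all large $n$. Let $\zeta_r$ be as in Lemma~\ref{lem:blocks}(ii), and let $\bar\mu$ be the measure of maximal entropy on $X$. By concavity, every weak limit $\mu$ of $r^{-1}\sum_{n<r}\sigma^{t_{r-1}+n}\nu$ satisfies $H(\mu|\ell)\ge\ell h-C_0$ for all $\ell>p$. So $\mu=\bar\mu$, and \eqref{eq:mis} gives
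\begin{equation}\label{eq:mme}
 H(\tau_i\zeta_r)\le r\bigl(h(\tau_i\bar\mu)+o(1)\bigr)\qquad(1\le i\le s).
\end{equation}

There are $\beta\in(4/5,1)$ and an invariant measure $\xi$ with
\[
 \delta:=\ip{\ba(\beta)}{\bh(\xi)-\bh(\bar\mu)}>0.
\]
If $\bar\mu\ne\eta$, take $\xi=\eta$ and $\beta$ close to $1$, using the uniqueness of $\eta$. If $\bar\mu=\eta$, use Theorem~\ref{thm:main}(i).

Put $\varepsilon_r=t_r^{\beta-1}$ and $\zeta'_r=(1-\varepsilon_r)\zeta_r+\varepsilon_r(\xi|r)$. Concavity and \eqref{eq:mme} give
\[
 H(\tau_i\zeta'_r)\ge H(\tau_i\zeta_r)+r\varepsilon_r\bigl(h(\tau_i\xi)-h(\tau_i\bar\mu)-o(1)\bigr).
\]
Comparison with the integral of $t^{\beta-1}$ shows that $\sum_{r\in\cR_i(k)}r\varepsilon_r\sim(\theta_i^\beta-\theta_{i-1}^\beta)k^\beta/\beta$. Together with Lemma~\ref{lem:blocks}(ii), this yields
\[
 F_{\boldsymbol\zeta'}(k)\ge-\log g(n_s^{-k})+(\delta/\beta-o(1))k^\beta .
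\]
Since $\beta>4/5$, Lemma~\ref{lem:blocks}(i) completes the proof.\qed

\section{Proof of Theorem~\ref{thm:sponge}}\label{sec:sponge}

Let $X=\cS^\NN$. Bernoulli measures maximise all factor entropies among invariant measures with a given one-digit law. Hence $\psi=\psi_1$, and $\Psi(\bb)=\max_\zeta\ip{\bb}{\bH(\zeta)-\bH(\psi)}$ for $\bb\ge0$, where $\zeta$ ranges over the distributions on $\cS$. In this section $\iota=(\iota_i)_{i=1}^s$ is the one-digit vector from the introduction. Expectations and norms refer to $\psi$.

\subsection{The constant}

If $\zeta=(1+f)\psi$, then \eqref{eq:cross} gives
\begin{equation}\label{eq:expansion}
 H(\tau_i\zeta)-H(\tau_i\psi)=\EE(f\iota_i)-\tfrac12\|\EE_if\|^2+O(\|f\|^3).
\end{equation}
Here $\EE f=0$, the function $\ip{\ba}{\iota}$ is constant, and $\sum_ia_i\|\EE_if\|^2=\sum_i\theta_i\|\Delta_if\|^2$. By \eqref{eq:cross} and Pinsker's inequality, a maximiser for $\bb=\ba+t\bv$ has $\|f\|=O(|t|)$. Maximising the quadratic part, we find
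\begin{equation}\label{eq:quadratic}
 \Psi_\bv(t)=\mathsf Q(\bv)t^2+O(|t|^3),\qquad
 \mathsf Q(\bv)=\frac12\sum_{i=1}^s\frac{\|\Delta_i\ip{\bv}{\iota}\|^2}{\theta_i}.
\end{equation}
If $\mathsf Q(\bv)=0$, then $\ip{\bv}{\iota}$ is constant, and \eqref{eq:cross} shows that $\Psi_\bv$ vanishes near $0$. Thus $\bv\in\cN$ exactly when $\ip{\bv}{\iota}$ is constant.

We have $\ip{\ba(\beta)}{\iota}=\sum_i\theta_i^\beta(\iota_i-\iota_{i+1})$. By \eqref{eq:generating}, $\Phi_j/j!=\ip{\be_j+\be_{j-1}}{\iota}$ for $j\ge1$. So $q$ is the least $j\ge1$ for which $\Phi_j$ is not constant, and $\ip{\be_q}{\iota}-\Phi_q/q!$ is constant. Writing $\mathsf Q=\mathsf Q(\bw)$, we get $C_*\log n_s=\mathsf Q\Gamma_q^2$.

For $g=g_{C,2q}$ and $z=\log k$,
\begin{equation}\label{eq:W}
 W_g(k)=C\log n_s\cdot z^{-2q}+O(z^{-2q-1}).
\end{equation}
Proposition~\ref{prop:threshold}, with $\omega(t)=\mathsf Qt^2$ and $c_\pm=1$, settles every $C\ne C_*$.

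\subsection{The endpoint}

Put $f=(2\mathsf Q)^{-1}\sum_i\theta_i^{-1}\Delta_i\ip{\bw}{\iota}$. For small $y$, the point $\bx_y=\bH((1+yf)\psi)-\bH(\psi)$ lies in $\cD$ and depends analytically on $y$. By \eqref{eq:expansion},
\[
 \ip{\bw}{\bx_y}=y+O(y^2),\qquad \cost(\bx_y)=\frac{y^2}{4\mathsf Q}+O(|y|^3),
\]
and $\ip{\be_j}{\bx_y}=O(y^2)$ for $1\le j<q$. Let $b=\sum_{j=q}^{2q-1}1/j$. Take the profile $\bx(z)=\bx_{y(z)}$, where
\[
 y(z)=2\mathsf Q\Gamma_q\,z^{-q}\Bigl(1+\frac b{\log z}\Bigr)
\]
for large $z$, and $y$ is cut off smoothly to zero before that. Differentiation gives
\[
 (-1)^qy^{(q)}(z)=2\mathsf Q\Gamma_q^2z^{-2q}\Bigl(1+\frac b{\log z}+\frac{b^2}{\log^2z}+O(\log^{-3}z)\Bigr).
\]
Since $y^{(j)}(z)=O(z^{-q-j})$, the chain rule and \eqref{eq:taylor} yield
\begin{align*}
 G_\bx(z)&=(-1)^qy^{(q)}(z)-\frac{y(z)^2}{4\mathsf Q}+O(z^{-2q-1})\\
 &=\mathsf Q\Gamma_q^2z^{-2q}\Bigl(1+\frac{b^2}{\log^2z}+O(\log^{-3}z)\Bigr).
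\end{align*}
For $C=C_*$, this exceeds \eqref{eq:W} by more than $k^{-1/6}$ when $k$ is large. By Lemma~\ref{lem:profile}(i), the measure is not $\sigma$-finite.

\subsection{Examples}

The first example below completes the proof of Theorem~\ref{thm:sponge}.

\begin{example}
Fix $1\le q_0\le s-1$. Take $d=s$ and $n_{s-l}=n^{2^l}$ for $0\le l<s$, so that $\theta_{s-l}=2^{-l}$. Choose positive integers $N_i(0),N_i(1)$ with
\[
 \log_2\frac{N_{s-l}(1)}{N_{s-l}(0)}=(-2)^l\binom{q_0}{l}\qquad(1\le l<s).
\]
For $n$ large, let
\[
 \cS=\bigcup_{e\in\{0,1\}}\Bigl(\prod_{i<s}\{0,\ldots,N_i(e)-1\}\Bigr)\times\{e\}.
\]
The vector $\psi$ is constant on each of the two parts, and on the part indexed by $e$ we have $\iota_i-\iota_{i+1}=\log N_i(e)$ for $i<s$. For $j\ge1$, the two values of $\Phi_j$ therefore differ by
\[
 (-1)^j(\log2)^{j+1}\sum_{l=0}^{q_0}(-1)^l\binom{q_0}{l}l^j .
\]
This vanishes for $j<q_0$ and not for $j=q_0$. In particular, by \eqref{eq:quadratic}, $\Psi$ does not vanish identically near $\ba$. So $\eta$ does not maximise every $h(\tau_i\mu)$, and $\dimH K<\dimB K$. Hence $q=q_0$.
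\end{example}

\begin{example}\label{ex:four}
Let
\[
 \Lambda=\diag(16,4,2),\qquad \cS=\{(0,0,0),(1,0,0),(0,0,1),(0,1,1)\}.
\]
Then $\theta_1=1/4$, $\theta_2=1/2$ and
\[
 \gamma=\log_2(2^{1/4}+2^{1/2})<1+\tfrac14\log_23=\dimB K.
\]
The last coordinate takes the values $0$ and $1$ with probabilities proportional to $2^{1/4}$ and $2^{1/2}$. The function $\Phi_1$ equals $-\frac12\log^22$ in both cases, whereas $\Phi_2$ equals $\log^32$ and $\frac12\log^32$, respectively. Thus $q=2$ and
\[
 C_*=\frac98(\log2)^5\,\frac{2^{3/4}}{(2^{1/4}+2^{1/2})^2}.
\]
In particular, the planar gauge $g_{C,2}$ gives this sponge measure zero for every $C>0$.
\end{example}

\end{document}
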